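# A min–max proof of the Karpukhin–Métras characterization of extremal metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpukhin and Métras proved that conformally extremal pairs for the weighted Steklov problem correspond to free boundary $n$-harmonic maps into balls. We give a short proof in which no eigenvalue is differentiated and no eigenfunction is perturbed. The map is chosen by least squares among maps by eigenfunctions. Its residual defines an explicit deformation, and one min–max inequality shows that this deformation contradicts extremality unless the residual vanishes. The same inequality gives the converse, as well as the companion theorems on minimal immersions, Laplace eigenvalues and the choice of normalization.

## 1. Introduction

### 1.1. The theorem

Let $\Sigma$ be a compact connected manifold of dimension $n\ge3$ with nonempty boundary, and let $k\ge1$. Metrics, densities and non-degenerate maps are smooth up to the boundary, and $\Delta=\delta d\ge0$.

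For a metric $g$ and a density $\rho>0$ on $\partial\Sigma$, let $0=\sigma_0<\sigma_1\le\cdots$ be the eigenvalues of
$$\Delta u=0\ \text{ in }\Sigma,\qquad \partial_\nu u=\sigma\rho u\ \text{ on }\partial\Sigma .$$
Put $\mu=\rho\,dA_g$ and
$$\bar\sigma_k(g,\rho)=\sigma_k(g,\rho)\,\mu(\partial\Sigma)\,\operatorname{Vol}(g)^{(2-n)/n}.$$
Multiplying $g$ and $\rho$ by independent positive constants changes neither $\bar\sigma_k$ nor the eigenspaces.

Following [N, KM], a point is **extremal** for a functional $F$ if, along every smooth family passing through it at $t=0$,
$$F(t)\le F(0)+o(t)\qquad\text{or}\qquad F(t)\ge F(0)+o(t)\qquad(t\to0).\tag{1}$$
Here $t$ takes both signs. The point is **conformally extremal** if (1) holds for all families whose metrics stay in one conformal class. The density varies freely in both cases.

A map $\Psi$ from $\Sigma$ to the closed unit ball $\mathbb B^m$ is a **non-degenerate free boundary $n$-harmonic map** if $d\Psi$ never vanishes, $|\Psi|=1$ exactly on $\partial\Sigma$, and
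$$\delta(|d\Psi|^{n-2}d\Psi)=0\ \text{ in }\Sigma,\qquad \partial_\nu\Psi=|\partial_\nu\Psi|\,\Psi\ \text{ on }\partial\Sigma.\tag{2}$$
These conditions are conformally invariant. Set $g_\Psi=\frac1n|d\Psi|_g^2\,g$, and let $\rho_\Psi=|\partial_\nu\Psi|$, computed in $g_\Psi$. The **spectral index** $\operatorname{ind}_S\Psi$ is the number of negative eigenvalues of $\mathcal D-\rho_\Psi$, where $\mathcal D$ is the Dirichlet-to-Neumann operator of $g_\Psi$.

**Theorem A** ([KM, Theorem 2.5]).

(a) *If $(g,\rho)$ is conformally extremal for $\bar\sigma_k$, then there are a non-degenerate free boundary $n$-harmonic map $\Psi\colon(\Sigma,[g])\to\mathbb B^m$ and a constant $\alpha>0$ such that*
$$g=\alpha g_\Psi,\qquad \sigma_k(g,\rho)\,\rho=\alpha^{-1/2}\rho_\Psi,\qquad \sigma_k(g_\Psi,\rho_\Psi)=1.$$
*In particular, $\operatorname{ind}_S\Psi\le k$.*

(b) *Conversely, if $\Psi$ is a non-degenerate free boundary $n$-harmonic map, then $\rho_\Psi>0$, and $(g_\Psi,\rho_\Psi)$ is conformally extremal for $\bar\sigma_{\operatorname{ind}_S\Psi}$.*

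We have made two notational corrections to the arXiv statement. It omits the factor $\sigma_k(g,\rho)$, which amounts to scaling $\rho$ so that this factor is $1$. Such a convention is necessary, because $\rho\mapsto c\rho$ preserves extremality. It also prints $\bar\sigma_k=1$ where $\sigma_k=1$ is meant.

### 1.2. Previous proofs

The correspondence between extremal metrics and minimal immersions goes back to Nadirashvili [N]. El Soufi and Ilias [EI2] treated Laplace eigenvalues in all dimensions, using analytic perturbation theory and convex separation. Matthiesen [M] observed the link with $n$-harmonic maps. Fraser and Schoen [FS] treated Steklov eigenvalues on surfaces.

The proof of Theorem A in [KM] follows [FS], and the same scheme is still in use, for example in [L]. It has four steps.

1. The eigenvalue is Lipschitz along a path, and its derivative is computed almost everywhere using moving spectral projections.
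2. This formula is integrated, suitable times tending to $0$ from each side are selected, and $C^2$ limits of the corresponding eigenfunctions are extracted.
3. The Hahn–Banach theorem supplies a direction in $L^2$. It must be approximated by smooth directions, which requires a second limit.
4. The converse uses the one-sided derivatives of a multiple eigenvalue.

Petrides and Tewodrose [PT] obtain such correspondences, also for combinations of eigenvalues, by computing directional derivatives and Clarke subdifferentials. Vinokurov [V2] computes the Clarke subdifferential of variational eigenvalues of self-adjoint operators, even at the edge of the essential spectrum. These frameworks are more general than Theorem A. Like the earlier arguments, they begin by establishing a differentiation theorem for eigenvalues.

### 1.3. What is new

Our contribution is the proof. Steps 1, 2 and 4 are replaced by Lemma 1, which follows from min–max by completing a square. Step 3 is replaced by minimizing a quartic polynomial on a finite-dimensional sphere. The minimizer is the required map, and extremality is used along just one explicit smooth path.

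The only spectral input is the existence of eigenfunctions and their variational characterization. We use no analytic perturbation theory, nonsmooth calculus, convergence of eigenfunctions or approximation argument.

The proof also gives two estimates not stated in [KM]. Estimate (8) turns the least-squares residual of any pair into a rate of increase of $\bar\sigma_k$. Estimate (9) replaces the $o(t)$ in the converse by a quadratic error, valid for perturbations that are small only in the uniform norm.

The ingredients are classical. Lemma 1 is a form of the second-order accuracy of the Rayleigh–Ritz method. Lemma 2 is the nearest-point property of a convex set, familiar from steepest descent in nonsmooth optimization. Treating the conformal factor and the measure as independent weights is standard; see, for example, [V1]. The use of Hölder's inequality in the converse comes from the conformal volume estimate of [EI1].

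Sections 2 and 3 prove Theorem A. Section 4 proves its companions. We do not revisit the two-dimensional Steklov results or the annulus examples of [KM].

## 2. Three lemmas

On $C^\infty(\Sigma)$ consider the quadratic forms
$$a(u)=\int|du|^2\,dv_g,\qquad b(u)=\int u^2\,d\mu .$$
We use the same letter for a quadratic form and its symmetric bilinear form.

Recall that there are smooth $b$-orthonormal eigenfunctions $v_j$ with $a(v_j,\cdot)=\sigma_j b(v_j,\cdot)$ and $\sigma_j\to\infty$. Moreover, $a\ge\sigma_j b$ on the $b$-orthogonal complement of $v_0,\dots,v_{j-1}$. This gives the **min–max principle**:

- $\sigma_k\le s$ if $a\le sb$ on a subspace of dimension at least $k+1$;
- $\sigma_k\ge s$ if $a\ge sb$ on a subspace of codimension at most $k$.

Write $\sigma=\sigma_k$, let $E$ be its eigenspace, and let $S=\{e\in E:b(e)=1\}$.

**Lemma 1.** *There are $\varepsilon_0,C>0$, depending only on $(g,\rho)$ and $k$, with the following property. Suppose the forms $a',b'$ of another pair satisfy $|a'-a|\le\varepsilon a$ and $|b'-b|\le\varepsilon b$, where $\varepsilon\le\varepsilon_0$. Let $\sigma_k'$ be its $k$-th eigenvalue, and put $R'=a'/b'$. Then*
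$$\min_S R'-C\varepsilon^2\ \le\ \sigma_k'\ \le\ \max_S R'+C\varepsilon^2.\tag{3}$$
*If $\sigma_{k-1}<\sigma_k$, then also*
$$\sigma_k'\le\min_S R'+C\varepsilon^2.\tag{4}$$

*Proof.* The constant $C$ may change from line to line. Put $\|u\|^2=a(u)+b(u)$ and $q=a-\sigma b$. Let $H_-$ be the span of the eigenfunctions with eigenvalue less than $\sigma$, and let $H_+$ be the $b$-orthogonal complement of $H_-\oplus E$. These three spaces are mutually orthogonal for both $a$ and $b$. Since $\sigma$ is an isolated eigenvalue, there is $\gamma>0$ with
$$\pm q(w)\ge\gamma\|w\|^2\qquad(w\in H_\pm).$$

Let $s$ be any value of $R'$ on $S$, so that $|s-\sigma|\le C\varepsilon$. Put $q'=a'-sb'$ and $r=q'-q$. Then $|r(u)|\le C\varepsilon\|u\|^2$, and by polarization $|r(u,v)|\le C\varepsilon\|u\|\|v\|$.

Let $u=e+w$ with $e\in E$ and $w\in H_\pm$. Since $q(e,\cdot)=0$, we have $q'(u)-q'(e)=q(w)+r(w,u+e)$. Completing the square in $\|w\|$ gives
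$$\pm\big(q'(u)-q'(e)\big)\ \ge\ \gamma\|w\|^2-C\varepsilon\|w\|\|u\|\ \ge\ -C\varepsilon^2\big(a'(u)+b'(u)\big).\tag{5}$$

Take $s=\min_SR'$, so that $q'\ge0$ on $E$. By (5),
$$(1+C\varepsilon^2)\,a'\ge(s-C\varepsilon^2)\,b'\quad\text{on }E\oplus H_+ .$$
This space has codimension $\dim H_-\le k$, which gives the lower bound in (3).

Next let $E_0\subset E$ be a subspace with $\dim(E_0\oplus H_-)\ge k+1$. Take $s=\max_{S\cap E_0}R'$, so that $q'\le0$ on $E_0$. By (5),
$$(1-C\varepsilon^2)\,a'\le(s+C\varepsilon^2)\,b'\quad\text{on }E_0\oplus H_- ,$$
and hence $\sigma_k'\le s+C\varepsilon^2$. The choice $E_0=E$ gives the upper bound in (3). If $\sigma_{k-1}<\sigma_k$, then $\dim H_-=k$ and any line $E_0$ is allowed. This gives (4). ∎

Call $U=(u_1,\dots,u_m)$, with $m$ arbitrary, an **eigenmap** if all $u_i\in E$ and $\sum b(u_i)=1$. Thus
$$\int|U|^2\,d\mu=1,\qquad\int|dU|^2\,dv_g=\sigma .$$
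Every $e\in S$ is an eigenmap with $m=1$. Write $dU\otimes dU=\sum du_i\otimes du_i$. Its trace is $|dU|^2$.

**Lemma 2.** *Let $D(U)$ be an affine function of the pair $(dU\otimes dU,\,|U|^2)$, with values in a real inner product space. Then some eigenmap $U$ minimizes $\|D(U)\|$, and it satisfies*
$$\langle D(U),D(e)\rangle\ge\|D(U)\|^2\qquad\text{for all }e\in S.\tag{6}$$

*Proof.* The values of an eigenmap span a space of dimension at most $N=\dim E$. Embedding this space in $\mathbb R^N$ by a linear isometry does not change $D$. So it suffices to minimize over the unit sphere of $E^N$, which is compact.

Let $U$ be a minimizer. For $0\le\theta\le1$, the eigenmap $U_\theta=(\sqrt{1-\theta}\,U,\sqrt\theta\,e)$ satisfies $D(U_\theta)=(1-\theta)D(U)+\theta D(e)$. The derivative of $\|D(U_\theta)\|^2$ at $\theta=0$ is nonnegative, and this is (6). ∎

The last lemma is an easy case of the maximum principle.

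**Lemma 3.** *Suppose $\Delta\Psi=0$, $d\Psi$ never vanishes, and $|\Psi|=1$ on $\partial\Sigma$. Then $|\Psi|<1$ in the interior, and $\Psi\cdot\partial_\nu\Psi>0$ on $\partial\Sigma$.*

*Proof.* The Hessian of $f=|\Psi|^2$ has trace $2|d\Psi|^2>0$. If $df$ vanished at a maximum point, the Hessian there would be nonpositive on a half-space of directions, hence on all directions. So $df\ne0$ at every maximum point. The maximum is therefore attained exactly on $\partial\Sigma$, and $\partial_\nu f>0$ there. ∎

## 3. Proof of Theorem A

### Part (a)

Rescale so that $\operatorname{Vol}(g)=\mu(\partial\Sigma)=1$. Define the residual of an eigenmap by
$$D(U)=\big(|dU|^2-\sigma,\ |U|^2-1\big)\in L^2(\Sigma,dv_g)\oplus L^2(\partial\Sigma,\sigma\,d\mu).$$
Choose $U$ by Lemma 2 and write $D(U)=(\varphi,\psi)$. Both functions are smooth and have mean zero. For small $|t|$ set
$$g_t=(1+t\varphi)^{2/(n-2)}g,\qquad \mu_t=(1-t\psi)\,\mu ,$$
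and define $\rho_t$ by $\mu_t=\rho_t\,dA_{g_t}$. Then $\mu_t(\partial\Sigma)=1$ and $\operatorname{Vol}(g_t)=1+O(t^2)$.

The Rayleigh quotient of $e\in S$ for this pair is
$$R_t(e)=\frac{\sigma+t\int\varphi\,|de|^2\,dv_g}{1-t\int\psi\,e^2\,d\mu}=\sigma+t\,\langle D(U),D(e)\rangle+O(t^2),\tag{7}$$
uniformly in $e$. Now apply (3), with $\varepsilon=O(|t|)$, and (6):
$$\begin{aligned}\bar\sigma_k(g_t,\rho_t)&\ge\sigma+t\,\|D(U)\|^2-Ct^2&&(t>0),\\ \bar\sigma_k(g_t,\rho_t)&\le\sigma+t\,\|D(U)\|^2+Ct^2&&(t<0).\end{aligned}\tag{8}$$
If $D(U)\ne0$, the first line rules out the first alternative in (1), and the second line rules out the second. Hence $D(U)=0$.

Thus $\Psi=U$ has components in $E$, satisfies $|\Psi|=1$ on $\partial\Sigma$, and has constant $|d\Psi|>0$. These properties persist when we undo the rescaling. The equations $\Delta\Psi=0$ and $\partial_\nu\Psi=\sigma_k(g,\rho)\rho\Psi$ then give (2), and Lemma 3 gives $|\Psi|<1$ in the interior.

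With $\alpha=n/|d\Psi|_g^2$ we have $g=\alpha g_\Psi$. The unit normal of $g_\Psi$ is $\alpha^{1/2}\nu$, so $\rho_\Psi=\alpha^{1/2}\sigma_k(g,\rho)\rho$. Consequently $\sigma_j(g_\Psi,\rho_\Psi)=\sigma_j(g,\rho)/\sigma_k(g,\rho)$, which equals $1$ for $j=k$.

Finally, the quadratic form of $\mathcal D-\rho_\Psi$ is diagonal in the eigenbasis of $(g_\Psi,\rho_\Psi)$, with entries $\sigma_j(g_\Psi,\rho_\Psi)-1$. So $\operatorname{ind}_S\Psi$ counts the eigenvalues below $1$, and it is at most $k$. ∎

### Part (b)

In the metric $g_\Psi$ we have $|d\Psi|^2=n$, so (2) reads $\Delta\Psi=0$ and $\partial_\nu\Psi=\rho_\Psi\Psi$. Lemma 3 gives $\rho_\Psi>0$. Put $k=\operatorname{ind}_S\Psi$. As above, $k$ counts the eigenvalues below $1$, so $\sigma_{k-1}<\sigma_k=1$.

Rescale $(g_\Psi,\rho_\Psi)$ to a pair $(g,\rho)$ of unit volume and unit boundary mass. Then $\Psi$ is an eigenmap, and the constant $|d\Psi|^2$ equals $\sigma=\bar\sigma_k(g,\rho)$.

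Let $(g',\rho')$, with $g'=f^2g$ and $f>0$, be any other pair of unit volume and mass. By Hölder's inequality,
$$\sum_i a'(\Psi_i)=\sigma\int f^{n-2}\,dv_g\le\sigma\Big(\int f^n\,dv_g\Big)^{\frac{n-2}n}=\sigma=\sigma\sum_i b'(\Psi_i).$$
Some nonzero component therefore has $R'(\Psi_i)\le\sigma$. If the two pairs are $\varepsilon$-close as in Lemma 1, then (4) gives
$$\bar\sigma_k(g',\rho')\le\bar\sigma_k(g,\rho)+C\varepsilon^2.\tag{9}$$
Any smooth conformal family can be smoothly rescaled to unit volume and mass, and then $\varepsilon=O(|t|)$. So the first alternative in (1) holds along every such family. ∎

## 4. The companion theorems

We state these with the same notational corrections as in Theorem A.

A **free boundary minimal immersion** $\Psi\colon\Sigma\to\mathbb B^m$ is an immersion with $|\Psi|=1$ exactly on $\partial\Sigma$ that is minimal and meets the sphere orthogonally. In the induced metric, the last two conditions read $\Delta\Psi=0$ and $\partial_\nu\Psi=\Psi$. For such a map, $g_\Psi=d\Psi\otimes d\Psi$ and $\rho_\Psi=1$.

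**Theorem B** ([KM, Theorem 2.10]). *If $(g,\rho)$ is extremal for $\bar\sigma_k$ among all pairs, then the conclusion of Theorem A(a) holds with $\Psi$ a free boundary minimal immersion. In particular, $\rho$ is constant. Conversely, for every free boundary minimal immersion $\Psi$, the pair $(g_\Psi,1)$ is extremal for $\bar\sigma_{\operatorname{ind}_S\Psi}$ among all pairs.*

Now let $M$ be a closed connected manifold of dimension $n\ge2$. Let $\lambda_k(g)$ be its Laplace eigenvalues, and put $\bar\lambda_k=\lambda_k\operatorname{Vol}^{2/n}$. A map $\Phi\colon M\to\mathbb S^{m-1}$ is $n$-harmonic if $\delta(|d\Phi|^{n-2}d\Phi)=|d\Phi|^n\Phi$.

If $\Phi$ is non-degenerate, meaning that $d\Phi$ never vanishes, this conformally invariant equation reads $\Delta\Phi=n\Phi$ in the metric $g_\Phi=\frac1n|d\Phi|^2g$. The index $\operatorname{ind}_S\Phi$ is the number of eigenvalues of $g_\Phi$ below $n$. Recall also that an isometric immersion of $M$ into the unit sphere is minimal if and only if $\Delta\Phi=n\Phi$ [T].

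**Theorem C** ([KM, Theorems 2.3 and 2.8]; see also [EI2, M]). *If $g$ is conformally extremal for $\bar\lambda_k$, then $g=\alpha g_\Phi$ for a constant $\alpha>0$ and a non-degenerate $n$-harmonic map $\Phi\colon M\to\mathbb S^{m-1}$ with $\lambda_k(g_\Phi)=n$. In particular, $\operatorname{ind}_S\Phi\le k$. Conversely, for every non-degenerate $n$-harmonic map $\Phi$, the metric $g_\Phi$ is conformally extremal for $\bar\lambda_{\operatorname{ind}_S\Phi}$.*

*Both statements remain true with "extremal" in place of "conformally extremal" and "minimal immersion" in place of "non-degenerate $n$-harmonic map".*

### 4.1. The residuals

Lemmas 1 and 2 hold on $M$, with the same proofs, if we take $\mu=dv_g$ and $\sigma_j=\lambda_j$. Only the residual $D$ changes from one problem to another.

Rescale all families to unit volume and mass. In the Steklov problem, the velocity of a family at $t=0$ is $\xi=(h,\psi)$, where $\dot g=h$ and $\dot\mu=-\psi\mu$. In the Laplace problem it is $\xi=h$.

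The velocities form the vector space $V$ of smooth data with $\int\operatorname{tr}h\,dv_g=0$ and $\int\psi\,d\mu=0$. In a conformal problem, $h$ must also be a pointwise multiple of $g$. Every $\xi\in V$ occurs: rescale $g+th$ to unit volume and, in the Steklov problem, take $\mu_t=(1-t\psi)\mu$. Give $V$ the $L^2$ inner product, with measure $dv_g$ for $h$ and $\sigma\,d\mu$ for $\psi$.

For an eigenmap $U$, put
$$T(U)=\tfrac12\big(|dU|^2-\sigma\big)g-\big(dU\otimes dU-\tfrac\sigma n\,g\big),$$
so that $\operatorname{tr}T(U)=\frac{n-2}2(|dU|^2-\sigma)$. Define $D(U)\in V$ as follows.

| Problem | $D(U)$ |
|---|---|
| Steklov, all pairs | $\big(T(U),\ \lvert U\rvert^2-1\big)$ |
| Laplace, all metrics | $L(U):=T(U)-\frac\sigma2(\lvert U\rvert^2-1)\,g$ |
| Laplace, conformal class | $\frac1n(\operatorname{tr}L(U))\,g$ |

At $t=0$, the derivative of $dv_{g_t}$ is $\frac12(\operatorname{tr}h)\,dv_g$, and that of $|de|^2_{g_t}$ is $-\langle h,de\otimes de\rangle$. Constant multiples of $g$ are orthogonal to $h$, and constants are orthogonal to $\psi$. So in each problem, along any family with velocity $\xi$,
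$$R_t(e)=\sigma+t\,\langle\xi,D(e)\rangle+O(t^2)\qquad\text{uniformly for }e\in S.\tag{10}$$

**Claim.** *In each problem, extremality implies that $D(U)=0$ for some eigenmap $U$. The converse holds if $\sigma_{k-1}<\sigma_k$.*

*Proof.* Choose $U$ by Lemma 2, and take a family with velocity $\xi=D(U)$. Then (10), (6) and (3) give (8). Extremality therefore forces $D(U)=0$.

Conversely, suppose $D(U)=0$. Write the nonzero components of $U$ as $c_ie_i$ with $e_i\in S$. Then $\sum c_i^2=1$ and $\sum c_i^2D(e_i)=D(U)=0$. By (10), $\sum c_i^2R_t(e_i)=\sigma+O(t^2)$ along every admissible family. Hence $\min_SR_t\le\sigma+O(t^2)$, and (4) gives the first alternative in (1). ∎

### 4.2. Proof of Theorem B

Since $n\ge3$, taking the trace shows that $T(U)=0$ if and only if $dU\otimes dU=\frac\sigma ng$. So an eigenmap has $D(U)=0$ exactly when $|U|=1$ on $\partial\Sigma$ and $dU\otimes dU$ is a constant multiple of $g$. The constant is determined by $\int|dU|^2dv_g=\sigma$.

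If $(g,\rho)$ is extremal, the Claim provides such a map $\Psi=U$. The last three paragraphs of the proof of Theorem A(a) apply to it. Moreover $g_\Psi=d\Psi\otimes d\Psi$, so $\Psi$ is a free boundary minimal immersion.

Conversely, let $\Psi$ be a free boundary minimal immersion and put $k=\operatorname{ind}_S\Psi$. Then $\sigma_{k-1}<\sigma_k=1$ for $(g_\Psi,1)$. After rescaling the pair, $\Psi$ is an eigenmap with $D(\Psi)=0$, and the Claim applies. ∎

### 4.3. Proof of Theorem C

For an eigenmap $U$, put $f=|U|^2-1$. The equation $\Delta U=\sigma U$ gives $|dU|^2-\sigma=\sigma f-\frac12\Delta f$. Hence
$$\operatorname{tr}L(U)=-\sigma f-\tfrac{n-2}4\,\Delta f .$$
Multiplying by $f$ and integrating shows that $\operatorname{tr}L(U)=0$ if and only if $|U|\equiv1$. In that case $|dU|^2=\sigma$ and $L(U)=\frac\sigma ng-dU\otimes dU$.

In the conformal problem, then, $D(U)=0$ exactly when $\Phi=U$ maps into the unit sphere. For such a map $g_\Phi=\frac\sigma ng$. Therefore $\Delta_{g_\Phi}\Phi=n\Phi$ and $\lambda_k(g_\Phi)=n$, and $\Phi$ is non-degenerate and $n$-harmonic.

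In the unrestricted problem, $D(U)=0$ says in addition that $g_\Phi=d\Phi\otimes d\Phi$, so that $\Phi$ is a minimal immersion. The Claim now gives both direct statements.

Conversely, let $\Phi$ be a non-degenerate $n$-harmonic map or a minimal immersion, and put $k=\operatorname{ind}_S\Phi$. Then $\lambda_{k-1}(g_\Phi)<\lambda_k(g_\Phi)=n$. After rescaling $g_\Phi$ to unit volume, $\Phi$ is an eigenmap with $D(\Phi)=0$ in the corresponding problem, and the Claim applies. ∎

### 4.4. The normalization is forced

**Proposition D** ([KM, Proposition 2.7]). *For $\beta\ne1$, no smooth metric on $\Sigma$ is conformally extremal for*
$$F(g)=\sigma_k(g,1)\,\operatorname{Vol}(\partial\Sigma,g)^\beta\,\operatorname{Vol}(\Sigma,g)^{(1+\beta(1-n))/n}.$$

*Proof.* Take a smooth function $0\le\chi\le1$ with $\chi=1$ on $\partial\Sigma$. Its integral $\eta=\int\chi\,dv_g$ can be made arbitrarily small. Put $g_t=\exp(2t\chi)\,g$.

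The boundary measure is multiplied by $\exp((n-1)t)$. The volume, and the energy of each $e\in S$, are multiplied by $1+tO(\eta)+O(t^2)$. The constants in $O(\eta)$ are independent of $\chi$ and $e$, because $|de|$ is uniformly bounded for $e\in S$. By (3),
$$\log F(g_t)-\log F(g)=t\big((\beta-1)(n-1)+O(\eta)\big)+O(t^2).$$
Fix $\chi$ with $\eta$ small. Then the coefficient of $t$ has a fixed sign and is bounded away from zero, so both alternatives in (1) fail. ∎

## References

[EI1] A. El Soufi and S. Ilias, *Immersions minimales, première valeur propre du laplacien et volume conforme*, Math. Ann. 275 (1986), 257–267.

[EI2] A. El Soufi and S. Ilias, *Laplacian eigenvalue functionals and metric deformations on compact manifolds*, J. Geom. Phys. 58 (2008), 89–104.

[FS] A. Fraser and R. Schoen, *Minimal surfaces and eigenvalue problems*, Contemp. Math. 599 (2013), 105–121.

[KM] M. Karpukhin and A. Métras, *Laplace and Steklov extremal metrics via $n$-harmonic maps*, J. Geom. Anal. 32 (2022), Art. 154. Theorem numbers refer to arXiv:2103.15204.

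[L] E. Longa, *Extremal metrics for the $G$-invariant Steklov eigenvalues*, arXiv:2611.22168.

[M] H. Matthiesen, *Extremal metrics for Laplace eigenvalues in perturbed conformal classes on products*, arXiv:1701.02157.

[N] N. Nadirashvili, *Berger's isoperimetric problem and minimal immersions of surfaces*, Geom. Funct. Anal. 6 (1996), 877–897.

[PT] R. Petrides and D. Tewodrose, *Critical metrics of eigenvalue functionals via Clarke subdifferential*, arXiv:2403.07841.

[T] T. Takahashi, *Minimal immersions of Riemannian manifolds*, J. Math. Soc. Japan 18 (1966), 380–385.

[V1] D. Vinokurov, *Eigenvalue optimization in higher dimensions and $p$-harmonic maps*, Geom. Funct. Anal. 36 (2026), 1244–1293.

[V2] D. Vinokurov, *Eigenvalue optimization via a first-variation formula*, arXiv:2606.31869.
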